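\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{statement}{Statement}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\begin{document}

\title{Anyons, Boltzmanions and Lie-Hopf Statistics\\ in an Arbitrary Basis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multi-mode coherent states of Lie-Hopf algebras define statistics in the basis
of energy levels. We ask which of them give nonnegative equilibrium counting
probabilities in every other basis. The class known to do so is that of Edrei
and Thoma, built from $h(1)$, $su(1,1)$ and $su(2)$. We show that the true
class is much larger. It contains every polynomial one-mode partition function
with no zeros in the open right half-plane. Up to three particles per mode this
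condition is also necessary, and it admits the Gentile statistics of orders two
and three. Any other polynomial without positive zeros, and hence the coherent
state of any finite-dimensional representation, enters the class once a large
enough $h(1)$ component is added. The amount needed does not depend on the
number of modes or on the Hamiltonian, and for one pair of zeros we determine
it up to a factor $8$. By contrast, no such addition can repair an $su(1,1)$
representation $D_k^+$ with $2k$ not an integer.
\end{abstract}

\section{Introduction}

Celeghini~\cite{Cel} showed that the weights of quantum statistics are those
of multi-mode coherent states of Lie-Hopf algebras: $h(1)$ for Boltzmann
particles, $su(1,1)$ for bosons and $su(2)$ for fermions (see also~\cite{MRR}).
Changing the representation, he obtained generalized bosons and particles with
a generalized Pauli principle, which he called anyons. Each of these statistics
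is encoded in a one-mode partition function
\[
 f(z)=1+w_1z+w_2z^2+\dots ,
\]
where $w_n$ is the weight of occupation number $n$.

In that construction the modes are the energy levels. A detector, however, may
count particles in other modes, for instance in position. Let $H$ be the
one-particle Hamiltonian on $M$ modes, written in the basis of the detectors,
and put $K=e^{-\beta(H-\mu)}$. The grand partition function is $\det f(K)$.
This is the only analytic function of a matrix that is invariant under changes
of basis and equals $\prod_i f(x_i)$ on diagonal matrices. Giving a fugacity
$t_i$ to detector $i$, we obtain the unnormalized generating function of the
counts,
\begin{equation}
 F_K(t)=\det f(TK),\qquad T=\diag(t_1,\dots,t_M). \label{F}
\end{equation}
For Bose, Fermi and Boltzmann particles this is the usual formula. We call a
real power series $f$ with $f(0)=1$ {\it admissible} if all Taylor
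coefficients of $F_K$ are nonnegative, for every $M$ and every positive
semidefinite $K$. Only an admissible statistics assigns probabilities to the
counts in every equilibrium state and in every basis.

Previous work gives the following picture. One may ask that $\prod_i f(x_i)$
be, for all $M$, a nonnegative combination of characters of $U(M)$. By the
theorem of Edrei and Thoma~\cite{Edr,Tho} this holds exactly when
\begin{equation}
 f(z)=e^{\gamma z}\,\frac{\prod_j(1+b_jz)}{\prod_l(1-x_lz)},
 \qquad \gamma,b_j,x_l\ge0,\quad \sum b_j+\sum x_l<\infty. \label{ET}
\end{equation}
The classification of statistics by Medina S\'anchez and Daki\'c~\cite{MD}
rests on the integer case of this theorem, and it covers the exclusion rules of
$R$-parastatistics~\cite{WH}. The functions (\ref{ET}) are admissible, and we
know of no earlier example outside this class. Admissibility itself has been
studied for the powers $(1-z)^{-\kappa}$, through
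$\alpha$-permanents~\cite{VJ,ST}. Br\"and\'en~\cite{Bra} proved that
$\kappa>0$ must be an integer, so in that family nothing beyond (\ref{ET})
survives. This suggests that non-real zeros of $f$ are forbidden as well.

We prove that they are not. Write a real polynomial with $g(0)=1$ as
$g(z)=\prod_j(1+b_jz)$, with complex $b_j$. If $g$ has no positive zero, put
\begin{equation}
 \gamma_0(g)=4\sum_{j:\ \re b_j<0}\frac{|b_j|^2\,|\re b_j|}{(\im b_j)^2}.
 \label{g0}
\end{equation}
Our main result (Statement~\ref{main}) is that {\it $e^{\gamma z}g(z)$ is
admissible for some $\gamma$ if and only if $g$ has no positive zero, and in
that case it is admissible for every $\gamma\ge\gamma_0(g)$}. For $M=1$ the
qualitative assertion is a positivity theorem of the classical
Poincar\'e--P\'olya type. The point here is that one $\gamma$ works for all
matrices of all sizes. Thus the three algebras of~\cite{Cel} can be
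supplemented by any Lie algebra in any finite-dimensional representation.

The paper is arranged as follows. We first recall the coherent states and
reduce admissibility to the sign of one coefficient. We then treat bosons,
where the positivity requirement is rigid. Next come fermions, for which
complex parameters turn out to be allowed, and anyons, which we classify
exactly up to three particles per mode. Boltzmann particles come last, because
they are what makes the general case work. The Conclusions discuss the
continuum and the questions left open.

\section{Quantum Statistics in an Arbitrary Basis}

Take a unitary representation of a Lie algebra, with a number operator $N$, a
vacuum $N|0\rangle=0$, and an element $a^\dagger$ with
$[N,a^\dagger]=a^\dagger$. The iterated coproduct is
$\Delta^M(a^\dagger)=\sum_i a_i^\dagger$. As in~\cite{Cel}, the coherent state
$\exp[\Delta^M(a^\dagger)]\,|0,\dots,0\rangle$ gives to the occupation numbers
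$n_1,\dots,n_M$ the weight $\prod_i w_{n_i}$, where
\[
 w_n=\frac{\|(a^\dagger)^n|0\rangle\|^2}{(n!)^2}.
\]
One finds $f=e^z$ for $h(1)$, $f=(1-z)^{-2k}$ for the representation $D_k^+$
of $su(1,1)$, and $f=(1+z)^{2j}$ for spin $j$. Multiplying $a^\dagger$ by
$\alpha$ replaces $z$ by $|\alpha|^2z$. For a direct sum of algebras, with the
sum of their creation operators, the functions $f$ multiply.

A finite-dimensional representation gives a polynomial with positive
coefficients. Every such polynomial of degree $d$ comes from the fundamental
representation of $su(d+1)$, by choosing
\begin{equation}
 a^\dagger|n-1\rangle=c_n|n\rangle,\qquad c_n=n\sqrt{w_n/w_{n-1}},
 \qquad 1\le n\le d . \label{ladder}
\end{equation}

Admissibility is preserved by products, by $z\to cz$ with $c\ge0$, and by
coefficientwise limits. The first two facts are clear from (\ref{F}). The
third holds because each coefficient of $F_K$ is a polynomial in finitely many
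$w_n$.

Write $K$ as the Gram matrix of vectors $v_1,\dots,v_M\in\mathbb C^r$ and put
$\Pi_i=v_iv_i^*$. The matrices $TK$ and $\sum t_i\Pi_i$ have the same power
traces, so
\begin{equation}
 F_K(t)=\det f\Bigl(\sum_i t_i\Pi_i\Bigr). \label{gram}
\end{equation}
Let $\Phi_f(K)$ be the coefficient of $t_1t_2\cdots t_M$. If $v_i$ is repeated
$n_i$ times, then $t_i$ is replaced by a sum of $n_i$ variables, and $\Phi_f$
becomes $\prod n_i!$ times the coefficient of $\prod t_i^{n_i}$ in $F_K$.
Moreover $\Phi_f$ is linear in each $\Pi_i$. Therefore {\it $f$ is admissible
if and only if $\Phi_f\ge0$ on all Gram matrices of unit vectors}.

If $\log f=\sum_\ell p_\ell z^\ell/\ell$, the expansion of
$\exp\tr\log f(TK)$ gives
\begin{equation}
 \Phi_f(K)=\sum_{\pi\in S_M}\ \prod_{\text{cycles $c$ of }\pi}p_{|c|}\
 \prod_i K_{i\pi(i)} . \label{cyc}
\end{equation}
For $e^z$, $1+z$ and $(1-z)^{-1}$ this is the product of the diagonal entries,
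the determinant and the permanent. All three are nonnegative on positive
semidefinite matrices, so the class (\ref{ET}) is admissible.

\section{Quantum Statistics of Bosons}

For $f=(1-z)^{-\kappa}$ every $p_\ell$ equals $\kappa$. Br\"and\'en's
theorem~\cite[Theorem 2.3]{Bra} says that, for $\kappa>0$, the sum (\ref{cyc})
is then nonnegative on all Hermitian positive semidefinite matrices of all
sizes only if $\kappa$ is an integer. We show that multiplying by a regular
factor cannot remove this restriction.

Let $f$ be admissible and analytic for $|z|<R$, and let $0<c<R$. Then
$f(c)\ge1$, and we claim that $f(c+z)/f(c)$ is admissible. To the vectors in
(\ref{gram}) add an orthonormal basis of $\mathbb C^r$, with fugacities
$u_1,\dots,u_r$. The function $\det f(\diag u+\sum t_i\Pi_i)$ has nonnegative
Taylor coefficients. Its series converges for $|u_l|<(c+R)/2$ and small $t$,
because the matrix then has norm less than $R$. Setting all $u_l=c$ leaves a
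series in $t$ with nonnegative coefficients, and division by $f(c)^r$ proves
the claim.

Now let $f(z)=(1-z/R)^{-2k}h(z)$, with $h$ analytic near the closed disc
$|z|\le R$ and $h(R)\ne0$. After a shift and a rescaling, the function
\[
 \frac{f(c+(R-c)z)}{f(c)}=(1-z)^{-2k}\,\frac{h(c+(R-c)z)}{h(c)}
\]
is admissible. It tends to $(1-z)^{-2k}$ as $c\to R$, and Br\"and\'en's
theorem applies to the limit.

\begin{statement}\label{bos}
Let $k,R>0$, and let $h$ be analytic in a neighbourhood of $|z|\le R$, with
$h(R)\neq0$. If $(1-z/R)^{-2k}h(z)$ is admissible, then $2k$ is an integer.
\end{statement}

\section{Quantum Statistics of Fermions}

A factor $1+bz$ with $b>0$ describes one species of fermions. We now allow the
weights $b$ to be complex and to occur in conjugate pairs.

A polynomial is called {\it stable} if it has no zero when all its variables
lie in the open upper half-plane. A partial derivative of a stable polynomial
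is stable or identically zero~\cite[Lemma 2.4]{Wag}. By a rotation of the
variables, the same is true with the right half-plane in place of the upper
one.

Let $f=\prod_{j=1}^d(1+b_jz)$ be real, with $\re b_j\ge0$ for all $j$. For
$Y=\diag(y_1,\dots,y_M)$ put
\[
 G(y)=\prod_{j=1}^d\det(Y+b_jK)=(y_1\cdots y_M)^d\,F_K(1/y_1,\dots,1/y_M).
\]
This is a real polynomial of degree $d$ in each variable. Its coefficients are
those of $F_K$, and the coefficient of $(y_1\cdots y_M)^d$ is $1$. If all
$\re y_i>0$, each matrix $Y+b_jK$ has positive definite Hermitian part, so
$G(y)\ne0$.

Take any derivative $G'$ of $G$ of order at most $d$ in each variable. It has
a single monomial of top degree, with positive coefficient. In particular it
is not identically zero, so it has no zero with all $\re y_i>0$. It is real on
the positive orthant and positive at $(u,\dots,u)$ for large $u$. Hence it is
positive on the whole open orthant, and $G'(0)\ge0$. So all coefficients of
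$G$ are nonnegative.

\begin{statement}\label{hur}
Every real polynomial $f$ with $f(0)=1$ and no zeros in the open right
half-plane is admissible.
\end{statement}

The idea of using the half-plane property of products of determinants comes
from the work of Borcea and Br\"and\'en on mixed determinants~\cite{BB}.
Statement~\ref{hur} can also be deduced from their stability theorem.

The new building block is the fundamental representation of $su(3)$. By
(\ref{ladder}) it gives
\[
 f=1+c_1^2z+\tfrac14c_1^2c_2^2z^2 .
\]
This belongs to the class (\ref{ET}) only for $c_2\le c_1$, but it is
admissible for all $c_1,c_2$. The polynomials of Statement~\ref{hur} are the
coherent states of direct sums of copies of $su(2)$ and $su(3)$ in their
fundamental representations, together with their limits.

\section{Anyons}

Consider now the most general statistics with at most three particles per
mode,
\[
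 f=1+w_1z+w_2z^2+w_3z^3=\prod_{j=1}^3(1+b_jz).
\]
The case $M=1$ requires $w_1,w_2,w_3\ge0$. If $w_3=0$, this already puts the
zeros in the closed left half-plane.

Let $w_3>0$, and let $f$ be admissible. We use $L\ge3$ orthonormal vectors
$v_1,\dots,v_L$ and their normalized sum $v_0=L^{-1/2}(v_1+\dots+v_L)$. For
$I\subseteq\{1,\dots,L\}$ the principal minors of the Gram matrix are
\[
 \det K_I=1,\qquad \det K_{I\cup\{0\}}=1-|I|/L .
\]
Expand each factor as
$\det(1+b_jTK)=\sum_J b_j^{|J|}\det K_J\prod_{i\in J}t_i$. In the coefficient
of $t_0^3t_1\cdots t_L$ each of the three factors must supply one $t_0$. That
coefficient is therefore the following sum over ordered partitions of
$\{1,\dots,L\}$:
\begin{align*}
 w_3\sum_{I_1,I_2,I_3}\prod_{j=1}^3 b_j^{|I_j|}\Bigl(1-\frac{|I_j|}{L}\Bigr)
 &=w_3\prod_{j=1}^3\Bigl(1-\frac{b_j}{L}\frac{\partial}{\partial b_j}\Bigr)
   (b_1+b_2+b_3)^L\\
 &=\frac{L-1}{L}\,w_3\,w_1^{L-3}\Bigl[w_1w_2-\Bigl(1-\frac2L\Bigr)w_3\Bigr].
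\end{align*}
Taking $L=3$ shows that $w_1>0$. Letting $L\to\infty$ then gives
$w_1w_2\ge w_3$.

Conversely, suppose that $w_1,w_2\ge0$ and $w_1w_2\ge w_3>0$. Every real $b_j$
is positive, because $f$ has no positive zero. If $b_3=\bar b_2$ is not real,
then
\[
 0\le w_1w_2-w_3=(b_1+b_2)(b_1+b_3)(b_2+b_3)=2\,|b_1+b_2|^2\re b_2 .
\]
So $\re b_j\ge0$ for all $j$, and Statement~\ref{hur} applies.

\begin{statement}\label{cub}
The polynomial $1+w_1z+w_2z^2+w_3z^3$ is admissible if and only if
$w_1,w_2,w_3\ge0$ and $w_1w_2\ge w_3$. Equivalently, it has no zeros in the
open right half-plane.
\end{statement}

For the fundamental representation of $su(4)$ the condition reads
$c_3\le3c_1$. The ladder $c_n=n$, cut off at $n=d$, gives the Gentile
statistics $1+z+\dots+z^d$~\cite{Gen}. It is admissible for $d=2$, and also
for $d=3$, where it lies exactly on the boundary. Neither of these belongs to
the class (\ref{ET}).

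\section{Quantum Statistics of Boltzmanions}

It remains to deal with zeros in the right half-plane. By factoring and
rescaling, it is enough to study
\begin{equation}
 f(z)=e^{\gamma z}(1+bz)(1+\bar bz),\qquad b=e^{i\theta},\quad
 \frac\pi2<\theta<\pi . \label{pair}
\end{equation}
The weights $b$ and $\bar b$ no longer lie in a common half-plane with the
Boltzmann weight $\gamma>0$, so the argument of Section~4 fails. Instead we
absorb $b$ and $\bar b$ into a shift of variables. What is left is a real
operator that preserves stability, and we control it by a barrier argument.

A polynomial is {\it multi-affine} if it has degree at most one in each
variable, and {\it real stable} if it is stable and has real coefficients. We
use three published facts.
\begin{itemize}
\item[(a)] If $p$ is multi-affine and real stable, then
$\partial_ip\,\partial_jp\ge p\,\partial_i\partial_jp$ at every real point
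\cite[Theorem 5.6]{Bra2}.
\item[(b)] If $p$ is multi-affine and stable and $s,t$ are two of its
variables, then $(1-\partial_s\partial_t)p$ is stable or zero. This is the
Lieb--Sokal lemma~\cite{LS,Wag} applied to the stable polynomial
$p+y\,\partial_tp$, in which it replaces $y$ by $-\partial_s$.
\item[(c)] If $q$ is stable of degree $D$ and has nonnegative coefficients,
then $w_0^Dq(w/w_0)$ is stable \cite[Theorem 4.5]{BBL}. Evaluating at
$(iw,i)$, we see that $q(w)\ne0$ whenever all $\re w_l>0$.
\end{itemize}

We say that a real point $a$ is {\it above} $p$ if $p(a+w)>0$ for all real $w$
with nonnegative entries. For a multi-affine $p$ this implies that all Taylor
coefficients at $a$ are nonnegative. To see it, let the entries of $w$ in a
chosen subset tend to infinity and set the others to zero.

The following lemma is a multi-affine form of the barrier method of Marcus,
Spielman and Srivastava~\cite{MSS}. Closely related estimates for second-order
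operators and for rank two are in~\cite{AO,BCMS}. We give a complete proof,
since we need it for arbitrarily small $m$.

\begin{lemma}\label{bar}
Let $m>0$ and $0<\delta\le1$ satisfy $1-\delta^2\le m\delta/2$. Let $p$ be
multi-affine and real stable, let $a$ be above $p$, and write
$u_\lambda=\partial_\lambda p/p$. Suppose that $u_s(a),u_t(a)\le1/m$ for two
variables $s,t$. Put $p'=(1-\partial_s\partial_t)p$ and
$a'=a+\delta(e_s+e_t)$. Then $a'$ is above $p'$, and
\[
 \frac{\partial_\lambda p'(a')}{p'(a')}\le u_\lambda(a)
\]
for every other variable $\lambda$.
\end{lemma}

\noindent{\it Proof.} On multi-affine polynomials, $1+\delta\partial_s$ is the
shift of $s$ by $\delta$. Hence $p'(a'+w)=({\cal D}p)(a+w)$, where
\[
 {\cal D}=1+\delta(\partial_s+\partial_t)-(1-\delta^2)\partial_s\partial_t .
\]
By (a), each $u_\lambda$ is nonincreasing in each variable wherever $p\neq0$.
At a point $a+w$ with $w\ge0$ we thus have $0\le u_s,u_t\le1/m$. Using (a)
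again,
\[
 \frac{\partial_s\partial_tp}{p}\le u_su_t\le\frac{u_s+u_t}{2m}.
\]
Since $(1-\delta^2)/(2m)\le\delta$, we get ${\cal D}p\ge p>0$ there. So $a'$
is above $p'$.

Now put $R=u_\lambda(a)\,p-\partial_\lambda p$, and restrict to the line
$a+\xi(e_s+e_t)$. On this line
\[
 p=p(a)\bigl[1+\xi\,(u_s(a)+u_t(a))\bigr]+\xi^2\,\partial_s\partial_tp(a),
\]
which is positive for $-m/2<\xi\le0$. In that interval
$u_\lambda\ge u_\lambda(a)$ by monotonicity, and so $R\le0$. Since $R(a)=0$,
on the line we have
\[
 R=\xi R_1+\xi^2R_2,\qquad R_1=(\partial_s+\partial_t)R(a),\qquad
 R_2=\partial_s\partial_tR(a).
\]
Therefore $R_1+\xi R_2\ge0$ for $-m/2<\xi<0$. The two endpoints give
$R_1\ge0$ and $R_2\le2R_1/m$. It follows that
\begin{align*}
 u_\lambda(a)\,p'(a')-\partial_\lambda p'(a')
 &=({\cal D}R)(a)=\delta R_1-(1-\delta^2)R_2\\
 &\ge\Bigl(\delta-\frac{2(1-\delta^2)}{m}\Bigr)R_1\ \ge\ 0 . \tag*{$\Box$}
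\end{align*}

\medskip\noindent{\it Removing the complex weights.}
Let $v_1,\dots,v_n\in\mathbb C^r$ be unit vectors with Gram matrix $K$. In the
variables $x,y\in\mathbb C^r$ and $s,t\in\mathbb C^n$ define
\[
 P(x,y,s,t)=\det\Bigl(\diag x+\sum_is_i\Pi_i\Bigr)\,
            \det\Bigl(\diag y+\sum_it_i\Pi_i\Bigr),
\]
\[
 Q=\prod_{i=1}^n(1-\partial_{s_i}\partial_{t_i})\,P .
\]
The polynomial $P$ is multi-affine, because each variable multiplies a matrix
of rank one. It is real stable, because both matrices are Hermitian for real
variables and have positive definite imaginary part for variables in the upper
half-plane. Below, a scalar argument of $P$ or $Q$ stands for the vector with
all entries equal to it.

Let $f$ be as in (\ref{pair}), with $\gamma>0$. By (\ref{gram}) and the
Leibniz rule,
\[
 \Phi_f(K)=\prod_i(\gamma+b\,\partial_{s_i}+\bar b\,\partial_{t_i})P
 \,\Big|_{(1,1,0,0)}
 =\gamma^{n-2r}\prod_i(1+b\,\partial_{s_i}+\bar b\,\partial_{t_i})P
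 \,\Big|_{(\gamma,\gamma,0,0)} .
\]
The second equality uses that $P$ is homogeneous of degree $2r$. Since
$|b|=1$, on multi-affine polynomials we have
\[
 1+b\,\partial_s+\bar b\,\partial_t
 =(1+b\,\partial_s)(1+\bar b\,\partial_t)(1-\partial_s\partial_t),
\]
and the first two factors are shifts. Hence
$\Phi_f(K)=\gamma^{n-2r}Q(\gamma,\gamma,b,\bar b)$.

For $\zeta\ne0$, the substitution
$(x,y,s,t)\to(\zeta x,y/\zeta,\zeta s,t/\zeta)$ leaves $P$ unchanged and
commutes with each $\partial_{s_i}\partial_{t_i}$. It therefore leaves $Q$
unchanged. Taking $\zeta=e^{-i\varphi}$, we obtain, for any splitting
$\theta=\varphi+\psi$,
\begin{equation}
 \Phi_f(K)=\gamma^{n-2r}\,
 Q\bigl(\gamma e^{-i\varphi},\,\gamma e^{i\varphi},\,e^{i\psi},\,e^{-i\psi}\bigr).
 \label{rot}
\end{equation}

\medskip\noindent{\it A region where $Q$ has no zeros.}
Let $m,\delta$ be as in Lemma~\ref{bar}. The point $(m,m,0,0)$ is above $P$,
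and at that point $\partial_{s_i}P/P=\partial_{t_i}P/P=1/m$ for all $i$. Apply
the lemma to the pairs $(s_1,t_1),\dots,(s_n,t_n)$ in turn. At each step the
new polynomial is multi-affine and nonzero, so it is real stable by (b). The
bound $1/m$ persists for the pairs not yet used. We conclude that
$a=(m,m,\delta,\delta)$ is above $Q$.

Thus $Q(a+w)$ is stable and has nonnegative coefficients in $w$. By (c), $Q$
has no zeros in the region
\[
 \re x_l>m,\quad \re y_l>m,\quad \re s_i>\delta,\quad \re t_i>\delta .
\]
The points of this region with $y=\bar x$ and $t=\bar s$ form a convex set.
On this set $Q$ is real, because it has real coefficients and is symmetric
under $(x,s)\leftrightarrow(y,t)$. It is positive at the real points of the
set, and hence on all of it.

By (\ref{rot}), $\Phi_f(K)>0$ as soon as we can choose $m<\gamma\cos\varphi$
and $\delta<\cos\psi$. By continuity this is possible if
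\begin{equation}
 \cos\varphi>0,\qquad \cos\psi>0,\qquad
 \sin^2\psi<\tfrac12\,\gamma\cos\varphi\cos\psi . \label{cond}
\end{equation}
Choose $\psi\in(0,\pi/2)$ with $\tan\psi=-2\cot\theta$. Then
\[
 \cos\varphi=\cos\psi\,(\cos\theta+\tan\psi\sin\theta)=|\cos\theta|\cos\psi>0,
\]
and the last condition in (\ref{cond}) becomes
$\gamma>8|\cos\theta|/\sin^2\theta$. This does not involve $n$, $r$ or the
vectors, so $f$ is admissible. The case of equality follows by taking a limit.

\medskip\noindent{\it A lower bound.}
Suppose that (\ref{pair}) is admissible, and put $c=|\cos\theta|$. From
$w_1\ge0$ we get $\gamma\ge2c>0$. In general
\[
 n!\,\gamma^{2-n}w_n=\gamma^2-2c\gamma n+n(n-1)
 =\bigl(n-c\gamma-\tfrac12\bigr)^2-\tfrac14+\gamma^2\sin^2\theta-c\gamma .
\]
Choosing an integer $n$ with $|n-c\gamma-\frac12|\le\frac12$ gives
$\gamma\sin^2\theta\ge c$.

The set of $\gamma$ for which (\ref{pair}) is admissible is closed. It is also
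stable under increase of $\gamma$, since admissible functions multiply. We
have proved the following.

\begin{statement}\label{thr}
For $\pi/2<\theta<\pi$ there is a number $\gamma_c(\theta)$ such that
$e^{\gamma z}(1+2z\cos\theta+z^2)$ is admissible exactly when
$\gamma\ge\gamma_c(\theta)$. It satisfies
\[
 \frac{|\cos\theta|}{\sin^2\theta}\ \le\ \gamma_c(\theta)\ \le\
 \frac{8\,|\cos\theta|}{\sin^2\theta}.
\]
\end{statement}

The order of growth is thus exact both when the zeros leave the imaginary axis
and when they approach the positive axis.

Now let $g=\prod(1+b_jz)$ be any real polynomial without positive zeros. The
product of the factors with $\re b_j\ge0$ is admissible by
Statement~\ref{hur}. The remaining $b_j$ are not real, so they form pairs
$|b|e^{\pm i\theta}$. By Statement~\ref{thr} and a rescaling, each pair becomes
admissible when multiplied by $e^{\gamma z}$ with
$\gamma=8|b||\cos\theta|/\sin^2\theta$. These amounts add up to the number
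$\gamma_0(g)$ of (\ref{g0}). Conversely, if $e^{\gamma z}g(z)$ is admissible,
it is an entire function with nonnegative coefficients, so $g$ has no positive
zero. Together with Statement~\ref{bos}, applied with $h=e^{\gamma z}g$, this
gives the main result.

\begin{statement}\label{main}
Let $g$ be a real polynomial with $g(0)=1$.
\begin{itemize}
\item[(i)] The function $e^{\gamma z}g(z)$ is admissible for some $\gamma$ if
and only if $g$ has no positive zero. It is then admissible for every
$\gamma\ge\gamma_0(g)$.
\item[(ii)] Suppose that $g$ has no positive zero, and let $k,x>0$. The
function $e^{\gamma z}(1-xz)^{-2k}g(z)$ is admissible for some $\gamma$ if and
only if $2k$ is an integer. It is then admissible for every
$\gamma\ge\gamma_0(g)$.
\end{itemize}
\end{statement}

In algebraic terms, let $\mathfrak g$ be any Lie algebra in any
finite-dimensional unitary representation, with $a^\dagger$ as in Section~2.
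Its polynomial has positive coefficients and hence no positive zero. So the
multi-mode coherent states of $h(1)\oplus\mathfrak g$ are always admissible
when the $h(1)$ component is large enough. Under the same proviso, those of
$h(1)\oplus su(1,1)\oplus\mathfrak g$ are admissible exactly when $2k$ is an
integer.

\section{Conclusions}

The three kinds of coherent states of~\cite{Cel} react very differently to a
change of basis. The $su(1,1)$ component is rigid, since its parameter $2k$
must be an integer. The $su(2)$ component is flexible, since its weights may
move through the whole right half-plane. The $h(1)$ component, when it is large
enough, removes every remaining restriction on the zeros except the one that is
already visible for a single mode.

The new statistics remain distinct in the continuum. Let $K(q,q')$ be a
continuous positive semidefinite kernel on a compact box, with eigenvalues
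$\kappa_i$ smaller than the radius of convergence of an admissible $f$.
Integrating (\ref{cyc}) gives
\[
 \sum_n\frac1{n!}\int\Phi_f\bigl((K(q_a,q_b))_{a,b\le n}\bigr)\,dq_1\cdots dq_n
 =\prod_if(\kappa_i).
\]
The integrands are nonnegative. After division by the right side they are
therefore the densities of a random configuration of points, which extends the
boson, fermion and Poisson processes of~\cite{ST}. The two-particle density is
proportional to
\[
 w_1^2\,K(q,q)K(q',q')+(2w_2-w_1^2)\,|K(q,q')|^2 .
\]
In the class (\ref{ET}) one always has $w_2\le w_1^2$, with equality for
bosons. The $su(3)$ statistics allow any value of $w_2/w_1^2$. They can thus
bunch more strongly than bosons while never putting more than two particles in
one mode. Bunching beyond the bosonic value was also found, for a few particles
in a different framework, in~\cite{KMKK}.

Admissibility concerns counts in equilibrium, and it does not supply an action
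of $U(M)$ on a Fock space. For example, the three-particle part of
$\prod_i(1+x_i+x_i^2)$ is the difference $s_{(2,1)}-s_{(1,1,1)}$ of two
characters. Our results therefore do not contradict the classification
of~\cite{MD}. They show that its Hilbert space hypothesis cannot be replaced by
the positivity of thermal counting probabilities, even when this is required
for all Hamiltonians and all bases.

We have not determined the exact value of $\gamma_c(\theta)$. Nor have we
decided whether the half-plane condition is necessary for polynomials of degree
four or more when there is no Boltzmann component. The Gentile statistics
$1+z+z^2+z^3+z^4$ is the simplest case left open.

\end{document}
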